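\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\mathrm d}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
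\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp constants for mean width and quermassintegrals]
{Sharp constants in mean width and \\ quermassintegral estimates for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $0<\eps\le 1/2$, every convex body in $\R^n$ has an affine image $L$ whose normalized quermassintegrals satisfy
\[
\max\big\{W_{[k]}(L),W_{[k]}(L^\circ)\big\}\le(1+\eps)\sqrt{2\log(n/k)}+C\sqrt{\log(1/\eps)}
\quad\mbox{for all}~1\le k\le n.
\]
Simplices show that the constant $2$ is best possible. This sharpens a theorem of Paouris and Pathak, who found the order of growth. The bound comes from an estimate for the mean width of the intersections of $L$ and $L^\circ$ with arbitrary ellipsoids, which also shows that the best bound in the $MM^\ast$-estimate for general convex bodies is $2\log n+O(\log\log n)$. In the reverse Urysohn inequality, and its analogues for $k=o(n)$, we determine the asymptotic constant within a factor $1.085$. We determine it exactly assuming the sharp entropy bound for log-concave measures, a proof of which has recently been announced. The main tools are the heat flow, the fidelity of positive matrices, and Lieb's concavity theorem.
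\end{abstract}

\maketitle

\section{Introduction}

\subsection{A regular position with the sharp constant}
For a nonempty compact convex set $A\subset\R^n$, the mean width $M^\ast(A)$ is the average of the support function $h_A$ over the unit sphere. Paouris and Pathak~\cite{PP} proved that every convex body has an affine image $L$ such that $L$ and its polar $L^\circ$ satisfy\footnote{The letters $c,C,C_1$ denote positive universal constants, and $c,C$ may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$.}
\begin{equation}\label{eq:PP}
\diam(A)\lesssim\sqrt n,\qquad
\sup_{x\in A}M^\ast\big(A\cap(x+rB^n_2)\big)\lesssim\sqrt{\log(\e r^2)},
\qquad A\in\{L,L^\circ\},\ r\ge1 .
\end{equation}
Their main theorems, which give the optimal order of the metric entropy and of the quermassintegrals, are deduced from~\eqref{eq:PP}.

Our first result finds the best constant in the second estimate and allows an arbitrary, possibly degenerate, ellipsoid in place of the ball. We write $\|\cdot\|_{\rm F}$ for the Frobenius norm.

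\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a convex body and $\eps\in(0,1/2]$. There is an invertible affine image $L$ of $K$, with $0\in\intr L$, which has the following property. If $A\in\{L,L^\circ\}$, $r\ge1$, and $\cE=x+SB_2^n$ is an ellipsoid meeting $A$ with $\|S\|_{\rm F}\le r\sqrt n$, then
\[
M^\ast(A\cap\cE)\le(1+\eps)\sqrt{4\log r+C\log(1/\eps)}.
\]
Moreover, $\diam(A)\le C\sqrt{n\log(1/\eps)}$.
\end{theorem}

\begin{remark}
The case $\eps=1/2$, $S=rI$ is~\eqref{eq:PP}, so we obtain a new proof of the estimates behind~\cite[Theorems 1.1 and 1.3]{PP}. By Corollary~\ref{cor:MM} below, the constant $4$ cannot be lowered. Degenerate ellipsoids give further information. For example, every section of $A$ by a $d$-dimensional affine subspace, regarded as a subset of $\R^n$, has mean width at most $(1+\eps)\sqrt{2\log d+C\log(1/\eps)}$.
\end{remark}

\subsection{Sharp constants for the mean width and quermassintegrals}
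Let $\kappa_n=\vol_n(B_2^n)$. The normalized quermassintegrals of a convex body are
\[
W_{[k]}(K)=\big(\kappa_k^{-1}\,\E\vol_k(P_EK)\big)^{1/k},\qquad 1\le k\le n,
\]
where $P_E$ is the orthogonal projection onto a uniformly random $k$-dimensional subspace. By Alexandrov's inequalities they decrease from $W_{[1]}=M^\ast$ to the volume radius $W_{[n]}=\vr$. Error terms will be expressed through the function
\[
\rho(x)=\frac{\log\log(8x)}{\sqrt{\log(8x)}},\qquad x\ge1,
\]
which is bounded and tends to $0$ at infinity.

\begin{theorem}\label{thm:quermass}
The body $L$ in Theorem~\ref{thm:main} can be chosen so that, simultaneously for all $1\le k\le n$,
\[
\max\big\{W_{[k]}(L),W_{[k]}(L^\circ)\big\}\le(1+\eps)\sqrt{2\log(n/k)}+C\sqrt{\log(1/\eps)} .
\]
Conversely, every simplex $\Delta\subset\R^n$ with $0\in\intr\Delta$ satisfies
\[
\sqrt{W_{[k]}(\Delta)\,W_{[k]}(\Delta^\circ)}\ge\sqrt{2\log(n/k)}-C\rho(n/k).
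\]
\end{theorem}

For $k=1$ we obtain the asymptotic form of the $MM^\ast$-estimate. As usual, $M(L)=M^\ast(L^\circ)$.

\begin{corollary}\label{cor:MM}
As $n\to\infty$,
\[
\sup_K\,\inf_L\,M(L)M^\ast(L)=2\log n+O(\log\log n),
\]
where $K$ ranges over the convex bodies in $\R^n$, and $L$ over the affine images of $K$ with $0\in\intr L$.
\end{corollary}

We next normalize by volume rather than by polarity, and put $\cU_k(K)=W_{[k]}(K)/\vr(K)$. One half of our result uses the following inequality for the differential entropy $h$:
\begin{equation}\label{eq:entropy}
h(\mu)\ge n+\tfrac12\log\det\Cov(\mu)\quad\mbox{for every log-concave probability density $\mu$ on $\R^n$}.
\end{equation}
This is the entropy form of the strong isotropic constant conjecture. A proof is given in a recent preprint of OpenAI~\cite{OAI}. We have not verified that proof, so we state~\eqref{eq:entropy} as a hypothesis. Nothing else in the paper depends on it.

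\begin{theorem}\label{thm:volume}
For all $1\le k\le n$,
\[
\sqrt{\frac{4\pi}{\e}\log\frac nk}-C\rho(n/k)\ \le\ \sup_K\inf_{T\in\SL(n)}\cU_k(TK)\ \le\ \sqrt{\beta\log\frac nk}+C\rho(n/k),
\]
where the supremum is over the convex bodies in $\R^n$, and
\begin{enumerate}
\item[(i)] one may take $\beta=2\e$;
\item[(ii)] if~\eqref{eq:entropy} holds, one may take $\beta=4\pi/\e$.
\end{enumerate}
The lower bound holds for simplices.
\end{theorem}

In (i) the two leading terms differ by the factor $\e/\sqrt{2\pi}<1.085$. In (ii) the simplex is extremal up to an \emph{additive} error $o(1)$ whenever $k=o(n)$. The case $k=1$ is the reverse Urysohn inequality.

\subsection{History and additional remarks}

\subsubsection{Mean width and the $MM^\ast$-estimate}
For symmetric bodies, the bound $\inf MM^\ast\lesssim\log n$ is due to Figiel, Tomczak-Jaegermann and Pisier; see~\cite{FT,Pis}. For general bodies, Rudelson~\cite{Rud} obtained a polynomial bound and Bizeul and Klartag~\cite{BK} a polylogarithmic one. The order $\log n$, and the order $\sqrt{\log n}$ in the reverse Urysohn inequality, were proved independently by Paouris and Pathak~\cite{PP} and by Bizeul~\cite{Biz}. Both proofs rely on stochastic localization and leave the constants unspecified. That simplices require the order $\log n$ was shown in~\cite{BLPS}.

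\subsubsection{Quermassintegrals}
The bound $\cU_k\lesssim\sqrt{\log(\e n/k)}$, for a body and its polar in one position, is~\cite[Theorem 1.3]{PP}. It follows from Theorem~\ref{thm:quermass} with $\eps=1/2$, because the case $k=n$ and the Bourgain--Milman inequality $\vr(L)\vr(L^\circ)\gtrsim1$ from~\cite{BM} give $\vr(L)\simeq\vr(L^\circ)\simeq1$. For $k=n-1$, Ball~\cite{Ball} proved that the simplex is exactly extremal. Up to constants the crosspolytope is also extremal for every $k$~\cite{PP}, but its value of $\cU_1$ is asymptotically half that of the simplex. Theorem~\ref{thm:volume}(ii) is in the spirit of Klartag's deduction of the Mahler conjecture from the strong isotropic constant conjecture~\cite{Kla}.

\subsubsection{What is not proved here}
One expects the simplex to maximize $\inf_T\cU_k(TK)$ exactly, for all $n$ and $k$. We do not prove this, and our constants are sharp only as $n/k\to\infty$. We do not obtain sharp constants for covering numbers or within the class of symmetric bodies. In particular, we do not settle the conjectured bound $\inf MM^\ast\lesssim\sqrt{\log n}$ for that class.

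\subsection{Ideas in the proof}
Run the heat flow on a regularized support function of a body $A$, and evaluate its gradient along a Brownian motion $B_t$. This gives a martingale $Y_t\in A$ with $\ud Y_t=M_t\,\ud B_t$, where the Hessian $M_t$ is a martingale of positive matrices and $\tr M_0$ measures the mean width. Do this for $\sqrt nL$ and $\sqrt nL^\circ$ with the same Brownian motion. If $Y_0=0$, polarity gives
\[
n\ge\E\langle Y_t,Y_t'\rangle=\int_0^t\E\tr(M_\tau M'_\tau)\,\ud\tau .
\]
It therefore suffices to show that $\tr(M_tM_t')$ does not decay too quickly. For the regular simplex, in suitable units of time, $M_t$ and $M'_t$ are close to the diagonal matrices with entries $\e^{\pm B^i_t-t/2}$, so the right side is about $n(1-\e^{-t})$.

In general we bound $\tr(M_tM_t')$ from below by the fidelity of $M_t$ and $M_t'$. A matrix form of the level-one inequality shows that the fidelity decays no faster than it does for the simplex. The argument applies to mixtures of truncations at different scales, and a fixed point theorem then gives one position for all scales. A different heat flow argument for the support function appears in~\cite{Biz}.

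For Theorem~\ref{thm:volume}(i) we follow $\log\det M_t$ and bound the volume by the entropy of $Y_t$. Klartag and Lehec~\cite{KL} use the same scheme for the covariance process of stochastic localization. The loss in (i) occurs because, for the simplex, $Y_t$ has log-normal coordinates, whereas a uniform point has exponential ones. For (ii) we replace the law of $Y_t$ by a log-concave measure on $K$, and bound its covariance from below by Bochner's formula.

\subsection*{AI disclosure}
This paper, including its proofs, was written by an AI model.

\section{Regularized support functions and a level-one inequality}

Throughout, $G=(g_1,\dots,g_n)$ is a standard Gaussian vector and $B_t$ is a standard Brownian motion in $\R^n$. The Gaussian width is $w(A)=\E h_A(G)=\E|G|\,M^\ast(A)$. We recall that $\E|G|\ge n/\sqrt{n+1}$.

\subsection{Regularized support functions}
For a convex body $A$, a point $x$ and a matrix $Q\succ0$, let
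\[
u(z)=u_{A,x,Q}(z)=\max_{y\in A}\Big\{\langle y,z\rangle-\tfrac12\langle Q^{-1}(y-x),y-x\rangle\Big\}.
\]
This is the Legendre transform of a strongly convex function. Hence $u$ is convex, its gradient $\nabla u(z)\in A$ is the maximizer and is Lipschitz, and $0\preceq\nabla^2u\preceq Q$ almost everywhere. Also $u(z)\le\langle\nabla u(z),z\rangle$, and $u-h_A$ is bounded.

For $R\succ0$ the function $\Psi(\theta)=\E u(\theta+RG)$ is smooth. Its Hessian $M(\theta)=\E\nabla^2u(\theta+RG)$ is positive definite, because $u$ is not affine on any line. Since $\Psi-h_A$ is bounded, $\nabla\Psi$ is a diffeomorphism from $\R^n$ onto $\intr A$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E\big[\nabla u(\theta+RG)\,G^\T\big]=M(\theta)R,
\qquad
\E\big[g_i\nabla^2u(\theta+RG)\big]=\partial_{Re_i}M(\theta).
\end{equation}

\subsection{A level-one inequality for matrices}
For scalar functions the next lemma is the classical level-one inequality; see for instance~\cite{Tal}. For matrices it is a dual form of Tropp's Laplace transform bound.

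\begin{lemma}\label{lem:level-one}
Let $H$ be a measurable function from $\R^n$ to the symmetric matrices, with $0\preceq H\preceq Q$ and $W=\E H(G)\succ0$. For all symmetric matrices $X_1,\dots,X_n$,
\begin{equation}\label{eq:level-one}
\sum_i\tr\big(X_i\,\E[g_iH(G)]\big)\le\frac12\sum_i\tr(WX_i^2)+\tr\big(W(\log Q-\log W)\big).
\end{equation}
For every $\ell\in\R$, the last term is at most $\ell\tr W+\e^{-\ell-1}\tr Q$.
\end{lemma}

\begin{proof}
Lieb's theorem~\cite[Theorem 6]{Lieb} states that $Z\mapsto\tr\exp(Y_0+\log Z)$ is concave on the positive definite matrices, for each symmetric $Y_0$. Put
\[
Y=\log W+\sum_ig_iX_i-\frac12\sum_iX_i^2 .
\]
As in~\cite{Tro}, apply Jensen's inequality to one $g_i$ at a time, using $\E\e^{g_iX_i}=\e^{X_i^2/2}$. This gives $\E\tr\e^Y\le\tr W$. Klein's inequality states that
\begin{equation}\label{eq:klein}
\tr(ZY)\le\tr(Z\log Z)-\tr Z+\tr\e^Y\quad\mbox{for $Z\succeq0$ and symmetric $Y$}.
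\end{equation}
Take $Z=H(G)$. The logarithm is operator monotone, so $\tr(Z\log Z)\le\tr(Z\log Q)$. Taking expectations gives $\E\tr(H(G)Y)\le\tr(W\log Q)$, which is~\eqref{eq:level-one}. The last assertion is~\eqref{eq:klein} with $Z=W$ and $Y=\log Q-(\ell+1)I$.
\end{proof}

\section{Fidelity along the heat flow and the choice of position}\label{sec:position}

\subsection{Preliminaries on the fidelity}
The fidelity of positive semidefinite $n\times n$ matrices is the trace norm
\[
F(M,M')=\|M^{1/2}M'^{1/2}\|_1=\tr\big(M'^{1/2}MM'^{1/2}\big)^{1/2}.
\]
It is symmetric and monotone in each argument, and $F(M,M)=\tr M$. It is subadditive in each argument, since $F(M_1+M_2,M')$ is the trace norm of the matrix obtained by stacking $M_1^{1/2}M'^{1/2}$ on $M_2^{1/2}M'^{1/2}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:F-CS}
F(M,M')^2\le n\tr(MM'),\qquad F(M,M')^2\le\tr M\,\tr M'.
\end{equation}
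It depends only on the eigenvalues of $MM'$, so it is invariant under $(M,M')\mapsto(PMP,P^{-1}M'P^{-1})$ for $P\succ0$.

On positive definite pairs $F$ is smooth, and it has the standard representation~\cite{BJL}
\[
F(M,M')=\tfrac12\min_{Y=Y^\T}\big\{\tr(\e^YM)+\tr(\e^{-Y}M')\big\}.
\]
The minimizer is the unique solution of $\e^YM\e^Y=M'$ and depends smoothly on the pair. Thus $P=\e^{Y/2}$ brings the pair to the form $(D,D)$. For the pair $(D+\tau U,D+\tau U')$, with $U,U'$ symmetric, the minimizer is $O(\tau)$. Substituting $Y=\tau X$ and expanding gives
\begin{equation}\label{eq:F-expansion}
F(D+\tau U,D+\tau U')=\tr D+\frac\tau2\tr(U+U')+\frac{\tau^2}2\min_{X=X^\T}\big\{\tr\big(X(U-U')\big)+\tr(DX^2)\big\}+O(\tau^3).
\end{equation}

\subsection{An inequality for a body and its polar}
For the rest of this section fix $\eps\in(0,1/8]$ and $\Lambda\ge1$, and put
\[
\delta=\eps^3,\qquad t_0=\log(1/\eps),\qquad\cQ=\{Q\succeq I:\tr Q\le\Lambda n\}.
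\]
For $Q\in\cQ$ let
\[
\ell_Q=\log\frac{\tr Q}{\delta n}\ge1,\qquad s_Q=\sqrt{2\ell_Q+t_0}.
\]
Given a convex body $A$, we attach to each $(x,Q)\in A\times\cQ$ the function $u=u_{A,x,Q}$ and the quantities
\[
v=\frac{\E u(s_QG)}{ns_Q^2},\qquad b=\E\nabla u(s_QG)\in A,\qquad\Sigma=\E\nabla^2u(s_QG).
\]
They are Gaussian integrals of $u$ against Hermite polynomials, so they are continuous in $(A,x,Q)$, with the Hausdorff metric on bodies. Let $v(A)$ be the maximum of $v$ over $A\times\cQ$. Let $\cM(A)$ be the convex hull of the pairs $(b,\Sigma)$ attached to the maximizers. From $u(z)\le\langle\nabla u(z),z\rangle$ and~\eqref{eq:ibp},
\begin{equation}\label{eq:trace}
\tr\Sigma\ge n\,v(A)\quad\mbox{for all}~(b,\Sigma)\in\cM(A).
\end{equation}

\begin{proposition}\label{prop:pair}
Let $A,A'$ be convex bodies with $\langle y,y'\rangle\le n$ for all $y\in A$, $y'\in A'$. Suppose that $(b,\Sigma)\in\cM(A)$ and $(b',\Sigma')\in\cM(A')$ satisfy
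\[
\langle b,b'\rangle\ge-\frac{\eps n}{1-\eps}\qquad\mbox{and}\qquad\|\Sigma-\Sigma'\|_{\rm op}\le\frac\delta\Lambda .
\]
Then $\max\{v(A),v(A')\}\le1+8\eps$.
\end{proposition}

\begin{proof}
Let $m=\frac1n\max\{\tr\Sigma,\tr\Sigma'\}$. By~\eqref{eq:trace} it is enough to show $m\le1+8\eps$, so assume $m\ge1$.

\emph{Step 1: the martingales.} Write $(b,\Sigma)$ as a finite convex combination, with weights $\lambda_j$, of pairs attached to $(x_j,Q_j)$. Let $u_j,\ell_j,s_j$ be the corresponding data. For $0\le t\le t_0$ put
\[
\sigma_j^2=s_j^2-t\ge2\ell_j,\qquad
\Psi_t(\theta)=\sum_j\lambda_j\E u_j(\theta+\sigma_jG),\qquad
N=\sum_j\lambda_j\e^{-\ell_j}Q_j .
\]
Then $\tr N=\delta n$ and $N\succeq(\delta/\Lambda)I$. Since $\Psi_t$ solves the backward heat equation, $Y_t=\nabla\Psi_t(B_t)\in A$ and $M_t=\nabla^2\Psi_t(B_t)$ are bounded martingales. They satisfy
\[
Y_0=b,\quad M_0=\Sigma,\quad\ud Y_t=M_t\,\ud B_t,\quad\ud M_t=\sum_iU_i\,\ud B^i_t,
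\quad\mbox{where}~U_i=\partial_i\nabla^2\Psi_t(B_t).
\]
Define $N',Y_t',M_t',U_i'$ from $(b',\Sigma')$ in the same way, with the same Brownian motion.

\emph{Step 2: the level-one inequality.} Fix $t$ and $\theta=B_t$. Let $P\succ0$ and $D=P(M_t+N)P$. We claim that for all symmetric $X_1,\dots,X_n$,
\begin{equation}\label{eq:mixture}
\Big|\sum_i\tr(X_i\,PU_iP)\Big|\le\frac12\sum_i\tr(DX_i^2)+\frac12\tr D .
\end{equation}
Apply Lemma~\ref{lem:level-one} to $H_j(g)=P\nabla^2u_j(\theta+\sigma_jg)P\preceq PQ_jP$, with the matrices $\sigma_jX_i$ and with $\ell=\ell_j$. Write $W_j=\E H_j(G)$. After division by $\sigma_j^2\ge2\ell_j\ge2$ we get
\[
\sum_i\tr\big(X_i\,\sigma_j^{-1}\E[g_iH_j(G)]\big)\le\frac12\sum_i\tr(W_jX_i^2)+\frac12\tr W_j+\frac12\e^{-\ell_j}\tr(PQ_jP).
\]
Multiply by $\lambda_j$ and sum over $j$. By~\eqref{eq:ibp} the left side becomes $\sum_i\tr(X_iPU_iP)$. On the right, $\sum_j\lambda_jW_j=PM_tP\preceq D$, and the last two terms add up to $\frac12\tr D$. Applying this to $X_i$ and to $-X_i$ proves~\eqref{eq:mixture}. The same holds for the primed objects.

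\emph{Step 3: decay of the fidelity.} Let $F_t=F(M_t+N,M'_t+N')$. At a given time choose $P\succ0$ with
\[
P(M_t+N)P=P^{-1}(M_t'+N')P^{-1}=D,
\]
so that $F_t=\tr D$. By It\^o's formula, the invariance of $F$, and~\eqref{eq:F-expansion}, the drift of $F_t$ equals
\[
\frac12\min_{X_1,\dots,X_n}\sum_i\Big\{\tr(X_iPU_iP)-\tr(X_iP^{-1}U_i'P^{-1})+\tr(DX_i^2)\Big\}.
\]
By~\eqref{eq:mixture} and its primed version with $P^{-1}$, this is at least $-\frac12\tr D=-\frac12F_t$. Hence the bounded process $\e^{t/2}F_t$ is a submartingale. By hypothesis, both $\Sigma+N$ and $\Sigma'+N'$ dominate both $\Sigma$ and $\Sigma'$. Thus $F_0\ge mn$ and $\E F_t\ge\e^{-t/2}mn$.

Subadditivity and~\eqref{eq:F-CS} give
\[
F_t\le F(M_t,M_t')+\sqrt{\delta n\tr M_t}+\sqrt{\delta n\tr M'_t}+\delta n .
\]
The last three terms have total expectation at most $3\sqrt\delta\,mn$. Since $\sqrt\delta\le\eps\e^{-t/2}$ for $t\le t_0$,
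\[
\E F(M_t,M_t')\ge(1-3\eps)\e^{-t/2}mn .
\]

\emph{Step 4: polarity.} By the first inequality in~\eqref{eq:F-CS} and Jensen's inequality,
\[
\frac n{1-\eps}\ge\E\langle Y_{t_0},Y'_{t_0}\rangle-\langle b,b'\rangle
=\int_0^{t_0}\E\tr(M_tM_t')\,\ud t\ge(1-3\eps)^2m^2n\int_0^{t_0}\e^{-t}\,\ud t .
\]
The last integral is $1-\eps$. Therefore $m\le(1-\eps)^{-1}(1-3\eps)^{-1}\le1+8\eps$.
\end{proof}

\subsection{Existence of the position}

\begin{proposition}\label{prop:position}
Every convex body $K\subset\R^n$ has an invertible affine image $L$ with $0\in\intr L$ and $\max\{v(\sqrt nL),v(\sqrt nL^\circ)\}\le1+8\eps$.
\end{proposition}

\begin{proof}
Assume $0\in\intr K$ and let $\eta>0$. Consider the compact convex set of pairs $(S,z)$ with $S$ symmetric, $\|S\|_{\rm op}\le\Lambda n/\eta$ and $z\in(1-\eps)K$. For such a pair put
\[
L=\e^S(K-z),\qquad A=\sqrt nL,\qquad A'=\sqrt nL^\circ=\sqrt n\,\e^{-S}(K-z)^\circ .
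\]
Since $K-z\supset\eps K$, both $A$ and $A'$ depend continuously on $(S,z)$. Map $(S,z)$ to the set
\[
\Big\{\Big(\frac{\Sigma'-\Sigma}\eta,\ (1-\eps)\Big(z+\frac{\e^{-S}b}{\sqrt n}\Big)\Big):(b,\Sigma)\in\cM(A),\ (b',\Sigma')\in\cM(A')\Big\}.
\]
This set is nonempty and convex. It lies in the domain, because $0\preceq\Sigma,\Sigma'\preceq\Lambda nI$ and $z+\e^{-S}b/\sqrt n\in K$. The map has closed graph by Berge's maximum theorem. So it has a fixed point by Kakutani's theorem, and at that point
\[
\Sigma'-\Sigma=\eta S,\qquad b=\frac\eps{1-\eps}\sqrt n\,\e^Sz .
\]
Since $0\in K$, we have $-\sqrt n\,\e^Sz\in A$. As $b'\in A'$, it follows that $\langle b,b'\rangle\ge-\eps n/(1-\eps)$.

It remains to make $\eta S$ small. Let $\xi$ be a unit eigenvector of $S$ with eigenvalue $\mu>0$. By~\eqref{eq:ibp} and $s_Q\ge1$,
\[
\eta\mu\le\langle\Sigma'\xi,\xi\rangle\le\max_{y\in A'}|\langle y,\xi\rangle|\le C_K\e^{-\mu}\le C_K/\mu,
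\]
where $C_K$ depends only on $K$ and $\eps$. Negative eigenvalues are treated in the same way, using $\Sigma$ and $A$. Hence $\|\eta S\|_{\rm op}\le\sqrt{C_K\eta}$. For small $\eta$ this is at most $\delta/\Lambda$, and Proposition~\ref{prop:pair} applies.
\end{proof}

\section{Mean width and volume}

This section proves the following estimate, from which Theorem~\ref{thm:volume} will follow by a covering argument.

\begin{proposition}\label{prop:volume}
Let $r\ge3$, and let $K\subset\R^n$ be a convex body with $\vr(K)\le1$ which lies in a ball of radius $r$. With $\beta$ as in either part of Theorem~\ref{thm:volume},
\[
\inf_{T\in\SL(n)}M^\ast(TK)\le\sqrt{2\beta\log r}+C\rho(r).
\]
\end{proposition}

Translate $K$ and dilate it by $\e\kappa_n^{-1/n}\le\e\sqrt n/2$. From now on, therefore,
\[
\vol_n(K)\le\e^n,\qquad K\subset\tfrac12\e r\sqrt n\,B_2^n,\qquad\mbox{and we set}\quad\sw=\frac1n\inf_{T\in\SL(n)}w(TK).
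\]
By polar decomposition, the infimum may be restricted to $T\succ0$. Stirling's formula gives $\sqrt{n+1}\,\kappa_n^{1/n}\le\sqrt{2\pi\e}$, so the infimum in Proposition~\ref{prop:volume} is at most $\sqrt{2\pi/\e}\;\sw$. In this section we put
\[
\delta=\frac1{\log r},\qquad\lambda=\frac{\e^2r^2}{8\delta},\qquad u=u_{K,0,\lambda I}.
\]
Then $|y|^2/(2\lambda)\le\delta n$ on $K$, and hence $h_K-\delta n\le u\le h_K$.

Let $R\succ0$ and $M(\theta)=\E\nabla^2u(\theta+RG)$. Apply Lemma~\ref{lem:level-one} to $H(g)=M^{-1/2}\nabla^2u(\theta+Rg)M^{-1/2}$, with $W=I$, $Q=\lambda M^{-1}$ and $X_i=\E[g_iH(G)]$. By~\eqref{eq:ibp}, at every $\theta$,
\begin{equation}\label{eq:logdet}
\sum_i\big\|M^{-1/2}(\partial_{Re_i}M)M^{-1/2}\big\|_{\rm F}^2\le2\log\det(\lambda M^{-1}).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:volume} with $\beta=2\e$}
Let $\Gamma\succ0$ minimize $\E u(\Gamma^{1/2}G)$ subject to $\det\Gamma=1$. A minimizer exists because $u\ge h_K-\delta n$. Put $R=\Gamma^{1/2}$ and, for $0\le t<1$,
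\[
\Psi_t(\theta)=\E u(\theta+\sqrt{1-t}\,RG),\qquad M_t=\nabla^2\Psi_t .
\]
The gradient of $\E u(\Gamma^{1/2}G)$ in $\Gamma$ is $\frac12M_0(0)$. So $M_0(0)=m\Gamma^{-1}$ for some $m>0$, and by~\eqref{eq:ibp},
\[
mn=\E\langle\nabla u(RG),RG\rangle\ge\E u(RG)\ge(\sw-\delta)n .
\]
Let $f_t=\log\det\big(\lambda M_t(RB_t)^{-1}\big)\ge0$. By It\^o's formula and~\eqref{eq:logdet}, applied with $\sqrt{1-t}\,R$, the drift of $f_t$ is at most $f_t/(1-t)$. Hence $(1-t)f_t$ is a nonnegative local supermartingale, and $\E f_t\le n\log(\lambda/m)/(1-t)$.

The vector $\nabla\Psi_t(RB_t)$ lies in $K$, so its entropy is at most $n$. By a change of variables,
\[
n\ge\frac n2\log(2\pi\e t)+n\log\lambda-\E f_t\ge\frac n2\log(2\pi\e t)+n\log m-\frac{nt}{1-t}\log\frac\lambda m .
\]
We may assume $m\ge1$. The choice $t=1/(1+2\log\lambda)$ gives $m\le\e\sqrt{(1+2\log\lambda)/(2\pi)}$. Therefore
\[
\sqrt{2\pi/\e}\;\sw\le\sqrt{\e(1+2\log\lambda)}+C\delta\le\sqrt{4\e\log r}+C\rho(r).\qquad\qed
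\]

\subsection{A log-concave measure with large covariance}
Let $\Gamma\succ0$ be arbitrary. Put $R=\Gamma^{1/2}$, $\Psi(\theta)=\E u(\theta+RG)$ and $M=\nabla^2\Psi$. For $y\in\intr K$ let $\theta(y)=(\nabla\Psi)^{-1}(y)$; through this map we also regard $M$ as a function of $y$. Define
\[
\cI_\Gamma(y)=\min_{\theta}\{\Psi(\theta)-\langle\theta,y\rangle\}.
\]
The minimum is attained at $\theta(y)$. The function $\cI_\Gamma$ is smooth and concave, with Hessian $-M^{-1}$, and its gradient with respect to $\Gamma$ is $\frac12M$. With $Y=\nabla u(\theta(y)+RG)$ we have $\E Y=y$, so $\cI_\Gamma(y)=\E[\langle Y,RG\rangle-|Y|^2/(2\lambda)]$. Consequently,
\begin{equation}\label{eq:I-bounds}
\cI_\Gamma\ge\tr(\Gamma M)-\delta n,\qquad w(RK)-\delta n\le\max\cI_\Gamma=\Psi(0)\le w(RK).
\end{equation}
Let $\mu$ be the log-concave probability measure on $K$ with density proportional to $\e^{\cI_\Gamma}$, and let $\overline M=\int M\,\ud\mu$.

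\begin{lemma}\label{lem:covariance}
We have
$\tr\big(\Gamma\,\overline M\Cov(\mu)^{-1}\overline M\big)\le2n\log(2\pi\e\lambda)-4h(\mu)+\tr(\Gamma\overline M)$.
\end{lemma}

\begin{proof}
For a Lipschitz vector field $V$ with compact support in $\intr K$, put $\dv_\mu V=\dv V+\langle\nabla\cI_\Gamma,V\rangle$. Two integrations by parts give Bochner's formula
\begin{equation}\label{eq:bochner}
\int(\dv_\mu V)^2\,\ud\mu=\int\Big\{\tr\big((DV)^2\big)+\langle M^{-1}V,V\rangle\Big\}\,\ud\mu .
\end{equation}
If $\bar y$ is the barycenter of $\mu$, then $\overline V=\int V\,\ud\mu=-\int(y-\bar y)\dv_\mu V\,\ud\mu$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:CR}
\big\langle\Cov(\mu)^{-1}\overline V,\overline V\big\rangle\le\int(\dv_\mu V)^2\,\ud\mu .
\end{equation}
Fix $\xi\in\R^n$ and take $V=\chi M\xi$, where $\chi$ is a cutoff. Let $U=\partial_\xi M$, the derivative being taken in $\theta$. Since $\nabla^3\Psi$ is symmetric, $D_y(M\xi)=UM^{-1}$. Therefore
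\begin{equation}\label{eq:DV}
\tr\big((DV)^2\big)=\chi^2\|M^{-1/2}UM^{-1/2}\|_{\rm F}^2+2\chi\langle U\xi,\nabla\chi\rangle+\langle M\xi,\nabla\chi\rangle^2 .
\end{equation}

We show that the last two terms are negligible. Fix $y_0\in\intr K$, let $p(y)$ be the gauge of $K-y_0$ at $y-y_0$, and put $\chi=\min\{1,((1-p)/\tau-1)_+\}$ for small $\tau>0$. Then $\nabla\chi$ is supported on the layer $1-2\tau\le p\le1-\tau$. This layer has measure $O(\tau)$, since $\mu$ has bounded density. At almost every point $y$ of the layer, $\nabla\chi=-\nu/\tau$, where $\nu\in(K-y_0)^\circ$ and $\langle\nu,y-y_0\rangle=p(y)$. For this fixed $\nu$,
\[
f(\theta)=1-\langle\nu,\nabla\Psi(\theta)-y_0\rangle=\E\big[1-\langle\nu,\nabla u(\theta+RG)-y_0\rangle\big]
\]
is a Gaussian average of a nonnegative function which is bounded uniformly in $\nu$. Differentiating the Gaussian density and using H\"older's inequality gives $|\partial_\xi f|+|\partial_\xi^2f|=O(f^{3/4})$. Since $f(\theta(y))\le2\tau$, both $\langle M\xi,\nu\rangle$ and $\langle U\xi,\nu\rangle$ are $O(\tau^{3/4})$, uniformly on the layer. The last two terms of~\eqref{eq:DV} thus have integral $O(\tau^{1/2})$.

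Letting $\tau\to0$ in~\eqref{eq:bochner} and~\eqref{eq:CR}, we obtain
\[
\big\langle\Cov(\mu)^{-1}\overline M\xi,\overline M\xi\big\rangle\le\int\|M^{-1/2}(\partial_\xi M)M^{-1/2}\|_{\rm F}^2\,\ud\mu+\langle\overline M\xi,\xi\rangle .
\]
Sum over $\xi=Re_i$. By~\eqref{eq:logdet}, the integrals add up to at most $2\int\log\det(\lambda M^{-1})\,\ud\mu$. Finally, the reverse log-Sobolev inequality~\cite{AKSW,CFG} states that every log-concave probability measure $\ud\mu=\e^{-\psi}\ud y$ satisfies
\[
\int\log\det\nabla^2\psi\,\ud\mu\le n\log(2\pi\e)-2h(\mu).
\]
Here $\nabla^2\psi=M^{-1}$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:volume} with $\beta=4\pi/\e$, assuming~\eqref{eq:entropy}}
Put $s^2=2\log(2\pi\lambda/\e)\ge4$. Then $s=2\sqrt{\log r}+O(\rho(r))$, so it suffices to prove $\sw\le s+C(\log s)/s$. Assume $\sw>s$, and define
\[
a_0=\frac1s,\qquad\eta(a)=\frac{1+\log(1+s/a)}s,\qquad\omega(a)=\sw a-\int_{a_0}^a\eta(t)\,\ud t .
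\]
Write $a=(\det\Gamma)^{1/(2n)}$ and $Z(\Gamma)=\frac1n\log\int_K\e^{\cI_\Gamma}$. We minimize $Z(\Gamma)-\omega(a)$ over all $\Gamma\succ0$ with $a\ge a_0$.

The minimum is attained. Indeed, let $\tau=1/(2s\sw)$. By concavity and~\eqref{eq:I-bounds}, we have $\cI_\Gamma\ge(1-\tau)w(RK)-\delta n$ on a translate of $\tau K$. Also $\omega(a)\le(1-2\tau)\sw a+1\le(1-2\tau)w(RK)/n+1$. So the objective tends to infinity with $\|\Gamma\|_{\rm op}$. The minimum is at most $1$: we have $Z(\Gamma)\le1+w(RK)/n$, and the infimum of $w(RK)/n$ subject to $a=a_0$ is $\sw a_0=\omega(a_0)$.

Fix a minimizer. The gradients of $Z$ and $a$ in $\Gamma$ are $\overline M/(2n)$ and $a\Gamma^{-1}/(2n)$. Hence
\[
\overline M=am\,\Gamma^{-1},\quad\mbox{where}\quad m\ge\omega'(a)=\sw-\eta(a),\quad\mbox{with equality if}~a>a_0 .
\]
Let $d=1-h(\mu)/n\ge0$. By~\eqref{eq:entropy}, $(\det\Cov(\mu))^{1/n}\le\e^{-2d}$. Lemma~\ref{lem:covariance} and the arithmetic-geometric mean inequality give
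\[
m^2\e^{2d}\le s^2+4d+am\le\e^d(s^2+am).
\]
We claim that
\begin{equation}\label{eq:m-bound}
m\le\e^{\delta+a_0\eta(a_0)}(s+a_0).
\end{equation}
We may assume $m\ge s$, in which case the previous display yields $m\le\e^{-d}(s+a)$. This proves~\eqref{eq:m-bound} if $a=a_0$. Suppose $a>a_0$. By~\eqref{eq:I-bounds} and the bound on the minimum,
\[
\frac{h(\mu)}n=Z(\Gamma)-\frac1n\int\cI_\Gamma\,\ud\mu\le1+\omega(a)-am+\delta .
\]
Since $m=\sw-\eta(a)$ and $-t\eta'(t)=1/(s+t)$, it follows that
\[
d\ge\int_{a_0}^a\eta(t)\,\ud t-a\eta(a)-\delta=\log\frac{s+a}{s+a_0}-a_0\eta(a_0)-\delta,
\]
which again gives~\eqref{eq:m-bound}. Finally, $\sw\le m+\eta(a_0)$, while $\eta(a_0)\lesssim(\log s)/s$ and $\delta\lesssim s^{-2}$. Thus $\sw\le s+C(\log s)/s$. \qed

\section{Proofs of main results}

All lower bounds are contained in Proposition~\ref{prop:simplex}. We prove the upper bounds here.

\subsection{Proof of Theorem~\ref{thm:main}}
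It suffices to prove the theorem for $\eps\le1/8$, with $1+8\eps$ in place of $1+\eps$. Let $r_\ast=C_1\sqrt{n\log(1/\eps)}$, with $C_1\ge2$ to be chosen. Take $L$ from Proposition~\ref{prop:position} with $\Lambda=r_\ast^2+1$, and let $A\in\{L,L^\circ\}$.

Suppose first that $1\le r\le r_\ast$. Then $Q=SS^\T+I$ belongs to $\cQ$, and $s=s_Q$ satisfies
\[
1\le s^2\le2\log(2r^2)+7\log(1/\eps).
\]
Let $x'$ be the point of $\sqrt nA$ nearest to $\sqrt n\,x$ in the norm $|Q^{-1/2}\cdot|$. Every $y\in\sqrt n(A\cap\cE)$ satisfies $|Q^{-1/2}(y-x')|\le|Q^{-1/2}(y-\sqrt n\,x)|\le\sqrt n$. Hence
\[
s\sqrt n\,w(A\cap\cE)-\frac n2\le\E u_{\sqrt nA,x',Q}(sG)\le(1+8\eps)ns^2 .
\]
Using $\E|G|\ge n/\sqrt{n+1}$, we get
\begin{equation}\label{eq:final}
M^\ast(A\cap\cE)\le(1+8\eps)\sqrt{(1+1/n)(s^2+2)} .
\end{equation}
In particular $M^\ast(A\cap\cE)\lesssim\sqrt{\log(r/\eps)}$, with a constant that does not depend on $C_1$.

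A segment of length $r_\ast$ is an ellipsoid with $r=\frac12C_1\sqrt{\log(1/\eps)}$, and its mean width is at least $cr$. If $C_1$ is a large enough universal constant, the last bound shows that $A$ contains no such segment. Thus $\diam(A)\le r_\ast$.

For $r\le r_\ast$ we have $s^2/n\lesssim\log(1/\eps)$, so~\eqref{eq:final} is the required estimate. For $r>r_\ast$, apply the case $r=r_\ast$ to the ball $r_\ast B_2^n\supset A$. \qed

\subsection{Proof of Theorem~\ref{thm:quermass} and Corollary~\ref{cor:MM}}
Take $L$ from Theorem~\ref{thm:main} with $\eps/4$ in place of $\eps$, and let $A\in\{L,L^\circ\}$. Sudakov's inequality states that an $r$-separated subset of a compact convex set $A_0$ has at most $\exp(Cw(A_0)^2/r^2)$ points. So for $r\ge1$, each set $A\cap(x+2rB_2^n)$ is covered by $\exp(Cnr^{-2}\log(r/\eps))$ balls of radius $r$ centered in $A$. Multiplying these bounds over the scales $2^jr$, as in~\cite[\S3]{PP}, we cover $A$ by $N$ balls of radius $r$ centered in $A$, where
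\begin{equation}\label{eq:cover}
\log N\lesssim\frac n{r^2}\log\frac r\eps .
\end{equation}
Let $A_1,\dots,A_N$ be their intersections with $A$. The volume of a projection is subadditive and $W_{[k]}\le M^\ast$, so
\begin{equation}\label{eq:pieces}
W_{[k]}(TA)\le N^{1/k}\max_jM^\ast(TA_j)\quad\mbox{for every invertible}~T.
\end{equation}
Choose $r^2=C\eps^{-2}(n/k)\log(\e n/k)$, with $C$ so large that $\log N\le\eps k/4$. With $T=I$ we get
\[
W_{[k]}(A)\le\e^{\eps/4}(1+\eps/4)\sqrt{2\log(n/k)+2\log\log(\e n/k)+C\log(1/\eps)},
\]
which implies the upper bound in Theorem~\ref{thm:quermass}.

For Corollary~\ref{cor:MM}, apply Theorem~\ref{thm:main} with $\eps=1/\log n$ to a ball of radius $C\sqrt{n\log\log n}$ containing $L$ and $L^\circ$. Both $M^\ast(L)^2$ and $M(L)^2$ are then at most $2\log n+C\log\log n$. \qed

\subsection{Proof of Theorem~\ref{thm:volume}}
Let $L$ be as in the preceding proof, with $\eps=1/2$. As noted in the introduction, $\vr(L)\simeq1$. After an affine map we may therefore assume that $\vr(K)=1$ and that~\eqref{eq:cover} holds for $K$ whenever $r\ge C$. Put $\ell=\log(8n/k)$ and $r^2=C(n/k)\ell^2$. Then $K$ is the union of $N\le\e^{Ck/\ell}$ convex bodies $K_j$, each contained in a ball of radius $r$.

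Every Minkowski combination $\sum_j\lambda_jK_j$ with probability weights lies in $K$ and in a ball of radius $r$, so Proposition~\ref{prop:volume} applies to it. The function $\sum_j\lambda_jM^\ast(TK_j)$ is linear in the weights, and convex in $T$ on the convex set $\{T\succ0:\det T\ge1\}$. By the minimax theorem,
\[
\inf_{T\in\SL(n)}\max_jM^\ast(TK_j)=\max_{(\lambda_j)}\inf_{T\in\SL(n)}M^\ast\Big(T\sum_j\lambda_jK_j\Big)\le\sqrt{\beta\log(r^2)}+C\rho(r).
\]
Now~\eqref{eq:pieces} gives
\[
\inf_{T\in\SL(n)}\cU_k(TK)\le\e^{C/\ell}\Big(\sqrt{\beta\log(r^2)}+C\rho(r)\Big)\le\sqrt{\beta\log(n/k)}+C\rho(n/k).\qquad\qed
\]

\appendix

\section{Computations for the simplex}

The ingredients below are classical. We use that regular simplices minimize the quermassintegrals among simplices of given volume~\cite{Had}, and the expression of their external angles through Gaussian order statistics; see~\cite{KZ}.

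\begin{proposition}\label{prop:simplex}
For every simplex $\Delta\subset\R^n$ and $1\le k\le n$,
\[
\cU_k(\Delta)\ge\sqrt{\frac{4\pi}\e\log\frac nk}-C\rho(n/k).
\]
If $0\in\intr\Delta$, then also $\sqrt{W_{[k]}(\Delta)W_{[k]}(\Delta^\circ)}\ge\sqrt{2\log(n/k)}-C\rho(n/k)$.
\end{proposition}

\begin{proof}
We may assume that $\ell=\log(n/k)$ is large. Steiner symmetrization in the direction of an edge takes a simplex to a simplex of the same volume and does not increase $W_{[k]}$. It strictly decreases the surface area unless the simplex is symmetric in the perpendicular bisector of that edge. Among the simplices with the volume of $\Delta$ and with $W_{[k]}\le W_{[k]}(\Delta)$, one of least surface area is therefore regular. So for the first claim we may take $\Delta=\operatorname{conv}\{e_0,\dots,e_n\}$, considered in its affine hull.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Each $k$-face of $\Delta$ has volume $\sqrt{k+1}/k!$. Its external angle is the probability that $n-k$ independent standard normal variables all lie below an independent $N(0,1/(k+1))$ variable. The $k$th intrinsic volume is thus
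\[
V_k(\Delta)=\frac{(2\pi)^{k/2}}{k!}\binom{n+1}{k+1}(k+1)\int_\R\phi^{k+1}\Phi^{n-k}
=\frac{(2\pi)^{k/2}}{k!}\,\E\Big(\frac{\phi(X)}{1-\Phi(X)}\Big)^k,
\]
where $X$ is the $(k+1)$st largest of $n+1$ independent standard normal variables. Kubota's formula reads $V_k=\binom nk\frac{\kappa_n}{\kappa_{n-k}}W_{[k]}^k$. Using Jensen's inequality and the bounds
\[
\frac{\phi(x)}{1-\Phi(x)}\ge x_+,\qquad k!\binom nk\le n^k,\qquad\frac{\kappa_{n-k}}{\kappa_n}\ge\Big(\frac{n-k}{2\pi}\Big)^{k/2},
\]
we obtain $W_{[k]}(\Delta)\ge n^{-1}\sqrt{n-k}\;\E X_+$. The variable $1-\Phi(X)$ has mean $(k+1)/(n+2)\le2k/n$. By Markov's inequality,
\[
\E X_+\ge\Big(1-\frac2\ell\Big)\Phi^{-1}(1-\ell\e^{-\ell})\ge\sqrt{2\ell}-\frac{C\log\ell}{\sqrt\ell}.
\]
Since $\vol_n(\Delta)=\sqrt{n+1}/n!$, Stirling's formula gives $\vr(\Delta)=\sqrt{\e/(2\pi n)}\,(1+O(\frac{\log n}n))$. The first claim follows.

If the origin has barycentric coordinates $p_0,\dots,p_n>0$ in a simplex $\Delta$, then $\Delta^\circ$ is a simplex and
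\[
\vol_n(\Delta)\vol_n(\Delta^\circ)=\frac1{(n!)^2\,p_0\cdots p_n}\ge\frac{(n+1)^{n+1}}{(n!)^2}.
\]
Hence $\vr(\Delta)\vr(\Delta^\circ)\ge\frac\e{2\pi}(1-C\frac{\log n}n)$. Applying the first claim to $\Delta$ and to $\Delta^\circ$ gives the second.
\end{proof}

\end{document}
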